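\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\G}{\Gamma}
\newcommand{\ov}{\overline}
\newcommand{\hx}{\hat x}
\newcommand{\vep}{\varepsilon}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}

\begin{document}

\title{\bf Uniqueness in ptychography with an unknown partially coherent probe
at a fixed frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the diffraction intensities recorded in ptychography determine both the specimen
and the probe when the probe is unknown and only partially coherent. For a thick specimen, that is,
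an inhomogeneous medium or an obstacle in $\R^3$ with all multiple scattering retained, we prove
that the specimen and the mutual intensity of the probe are determined up to a common translation.
For a circular aperture, the probe is scanned through focus. If an arbitrarily thin sliver is cut
off the aperture, a scan in a single plane suffices, under a nonvanishing condition at one pair of
directions. For a thin specimen of finite size, we prove that a planar scan suffices for every
band-limited probe, and we show by an example that the band limit cannot be dropped.
The number of coherent modes is arbitrary, and no parametric model of the coherence is assumed.
We know of no earlier uniqueness theorem for ptychography with an unknown mixed-state probe.
\end{abstract}

\section{Introduction}\label{sec1}

In ptychography, a focused beam, called the probe, is moved across a specimen, and the intensity
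of the diffraction pattern is recorded at each position. The method is widely used in X-ray,
electron and optical microscopy. We refer to \cite{FS} for its mathematics, and to \cite{CK,Kirsch}
for inverse scattering with phased data.

In practice the probe is not known accurately, so it is reconstructed together with the specimen
\cite{T08}. It is not fully coherent either. Thibault and Menzel \cite{TM} proposed to treat it as
an unknown mixed state, that is, as an incoherent sum of unknown modes. Their approach has become
standard. In combination with a multiple scattering model of the specimen \cite{MHR}, it underlies
the electron microscopy of \cite{Chen21}, and it is also used to measure the coherence of the
instrument itself \cite{Coh}. These computations presuppose that the data can tell the specimen
from the coherence of the beam. This is not obvious. The mutual intensity of the probe is a function
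of four variables, as many as the data of a planar scan have, and ambiguities do occur when the
specimen is mixed as well \cite{Li}.

The uniqueness results known to us for an unknown probe concern a thin discrete specimen and a
single coherent mode. Fannjiang and Chen \cite{FC} treated random masks under a constraint on the
phase of the mask, and Bendory, Edidin and Eldar \cite{BEE} treated generic signals and windows.
For a known coherent probe in the continuum, see \cite{RB,DJLT}. For partially coherent
illumination, Hohage, Karimi and M\"uller \cite{HKM} recently proved uniqueness in X-ray holography
from intensity correlations, which are a different kind of data from the mean intensities
considered here.

In this paper we prove uniqueness for an unknown mixed-state probe. Our main result,
Theorem \ref{thick}, concerns the full Helmholtz equation. It covers a planar scan with a circular
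aperture trimmed by a straight edge, and a through-focus scan with an untrimmed circular aperture.
The proof uses the edge of the aperture. Certain Fourier components of the scan are produced by just
one pair $d,d'$ of incident directions, and so they isolate the interference term
$u^\infty(\hx,d)\ov{u^\infty(\hx,d')}$ of two far-field patterns. Interference terms of two known
waves were used in \cite{XZZ1,XZZ2} to reduce the lost phase to factors that depend on one variable,
and we make the same kind of reduction. Here, however, each term carries an unknown coherence factor,
and only a set of pairs of lower dimension is available. We eliminate the coherence factor by means
of the single side-band region of the bright field, familiar from the imaging of weak objects
\cite{RMN}. We then pass from the edge to the interior of the aperture by comparing orders of
vanishing. The use of a corner as a reference point goes back to Fourier phase retrieval
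\cite{Fienup}. The one-variable factor that remains is identified on the complexified sphere.

For a thin specimen we need no condition on the shape of the aperture and no regularity of the
mutual intensity (Theorem \ref{thin}). The data are then a product of two ambiguity functions
\cite{RB}, and we show that this product can be factored in essentially one way.

Section \ref{direct} describes the two models. Thick specimens are treated in Section \ref{sthick}
and thin specimens in Section \ref{sthin}. Section \ref{con} states what remains open.

\section{The direct scattering problems}\label{direct}

\subsection{The thick case}\label{s21}

Fix the wave number $k>0$. A thick specimen is one of the following.
\begin{itemize}
\item A \emph{medium}: $n\in L^\infty(\R^3)$ with $\Rt n>0$ and $\I n\ge0$, where $n-1$ is compactly
supported and not zero. The total field satisfies $\Delta u+k^2nu=0$ in $\R^3$.
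\item An \emph{obstacle}: a nonempty bounded open set $D$ with $C^2$ boundary and connected exterior.
The total field satisfies $\Delta u+k^2u=0$ outside $\ov D$. On $\partial D$, either $u=0$, or
$\partial_\nu u+\eta u=0$, where $\nu$ is the outward normal, $\eta$ is continuous and $\I\eta\ge0$.
\end{itemize}
For the incident wave $e^{ikx\cdot d}$ with $d\in\Sp$, the radiating scattered field satisfies
\[
u^s(x,d)=\frac{e^{ik|x|}}{|x|}\big\{u^\infty(\hx,d)+O(|x|^{-1})\big\},\qquad \hx=x/|x|
\]
(see \cite{CK,Kirsch}). Conservation of energy gives the optical inequality
\begin{equation}\label{opt}
\int_{\Sp}|u^\infty(\hx,d)|^2\,ds(\hx)\le\frac{4\pi}{k}\I u^\infty(d,d).
\end{equation}

Let $M=\{\zeta\in\C^3:\zeta\cdot\zeta=1\}$. This complex surface deformation retracts onto $\Sp$,
so it is connected and simply connected. A holomorphic function on $M$ that vanishes on a nonempty
open subset of $\Sp$ is zero. For $\zeta\in M$, the function $e^{ikx\cdot\zeta}$ is an admissible
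incident field. The scattered field depends linearly and boundedly on the incident field. Green's
formula for the far-field pattern therefore extends $u^\infty$ holomorphically to $M\times M$, with
\begin{equation}\label{type}
|u^\infty(\xi,\zeta)|\le c_0e^{c_0(|\xi|+|\zeta|)}
\end{equation}
for some constant $c_0$.

We identify a direction $d=(p,h(p))$ in the open upper hemisphere with its horizontal part
$p\in\R^2$, where $h(p)=(1-|p|^2)^{1/2}$. Thus $ds(d)=dp/h(p)$. Differences $d-d'$ are taken in
$\R^3$, and differences $p-p'$ in $\R^2$. For $0<c<r<1$ and a unit vector $\omega_0\in\R^2$, the
circular and the trimmed apertures are
\[
\Sigma_{\rm circ}=\{p:|p|\le r\},\qquad
\Sigma_{\rm trim}=\{p:|p|\le r,\ p\cdot\omega_0\le c\}.
\]
We write $C$ for the circle $|p|=r$, $E$ for the straight side of $\Sigma_{\rm trim}$, $v$ for one
of the endpoints of $E$, and $w=-r\omega_0$ for the point of $C$ opposite to $E$.

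Let $\Sigma$ be one of these apertures. A beam shifted by $z\in\R^3$ is the Herglotz wave
\[
\int_\Sigma e^{ik(x-z)\cdot d}a(d)\,ds(d).
\]
Up to a constant factor, the amplitude of the outgoing part of the total field is
\[
e^{-ikz\cdot\hx}a(\hx)+\frac{ik}{2\pi}\int_\Sigma u^\infty(\hx,d)e^{-ikz\cdot d}a(d)\,ds(d).
\]
For a partially coherent beam the density $a$ is random, with mutual intensity
$\G(d,d')=\mathbb E[a(d)\ov{a(d')}]$. Accordingly, a \emph{probe} is any continuous, Hermitian,
positive semidefinite kernel $\G$ on $\Sigma\times\Sigma$, extended by zero. The mean intensity is
\begin{equation}\label{int}
I(\hx,z)=\G(\hx,\hx)+\frac k\pi\Rt J(\hx,z)+\frac{k^2}{4\pi^2}K(\hx,z),
\end{equation}
where
\begin{align*}
J(\hx,z)&=i\int_\Sigma u^\infty(\hx,d)\G(d,\hx)e^{-ikz\cdot(d-\hx)}\,ds(d),\\
K(\hx,z)&=\int_\Sigma\int_\Sigma u^\infty(\hx,d)\ov{u^\infty(\hx,d')}\,\G(d,d')
e^{-ikz\cdot(d-d')}\,ds(d)\,ds(d').
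\end{align*}
Translating both the specimen and the beam by $b\in\R^3$ replaces $u^\infty$ and $\G$ by
\begin{equation}\label{shift}
e^{ikb\cdot(d-\hx)}u^\infty(\hx,d)\quad\text{and}\quad e^{-ikb\cdot(d-d')}\G(d,d'),
\end{equation}
and leaves $I$ unchanged. The \emph{inverse problem} is to determine the specimen and $\G$ from $I$,
up to such a translation.

\subsection{The thin case}\label{s22}

Write $\hat f(\xi)=\int_{\R^2}f(x)e^{-ix\cdot\xi}dx$. A thin specimen is a transmission function
$1+f$, where $f\in L^\infty(\R^2)$ is complex valued, compactly supported and not zero. The probe
has finitely or countably many modes $\psi_l\in L^2(\R^2)$ with $0<\sum_l\|\psi_l\|^2<\infty$.
Its mutual intensity is
\[
\rho(x,x')=\sum_l\psi_l(x)\ov{\psi_l(x')}.
\]
The probe is \emph{band-limited} if all $\hat\psi_l$ vanish outside one disc $|\kappa|\le\kappa_0$.
At the scan position $y\in\R^2$, the diffracted intensity is
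\begin{equation}\label{intthin}
I(\kappa,y)=\sum_l\Big|e^{-i\kappa\cdot y}\hat\psi_l(\kappa)
+\int_{\R^2}f(x)\psi_l(x-y)e^{-i\kappa\cdot x}\,dx\Big|^2 .
\end{equation}
It depends on the modes only through $\rho$. The \emph{inverse problem} is to determine $f$ and
$\rho$ from $I$, again up to a common translation.

\section{Uniqueness for thick specimens}\label{sthick}

Consider two specimens, both media or both obstacles, and two probes $\G_1,\G_2$ on the same
aperture $\Sigma$. Denote the far-field patterns by $u_1,u_2$, dropping the superscript $\infty$,
and the intensities by $I_1,I_2$.

\begin{theorem}\label{thick}
Let $W\subset\Sp$ be an open set containing $\Sigma$. Suppose that $I_1=I_2$ on $W\times U$ and that
one of the following holds.

\begin{enumerate}
\item[(a)] $\Sigma=\Sigma_{\rm trim}$, $U$ is a nonempty open subset of the plane $z_3=0$, and
\begin{equation}\label{nd}
\G_1(v,w)\,u_1(v,w)\,u_1(w,v)\ne0 .
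\end{equation}
\item[(b)] $\Sigma=\Sigma_{\rm circ}$, $U$ is a nonempty open subset of $\R^3$, and $\G_1(d,d)>0$
for some $d\in C$.
\end{enumerate}
Then there is $b\in\R^3$ such that $\G_2(d,d')=e^{-ikb\cdot(d-d')}\G_1(d,d')$ and the second specimen
is the translate of the first by $b$. That is, $n_2=n_1(\cdot-b)$ for media, and $D_2=D_1+b$, with
the translated boundary condition, for obstacles.
\end{theorem}

The proof rests on three lemmas. The first two concern far-field patterns only.

\begin{lemma}\label{l1}
For every thick specimen, the set $\mathcal N=\{\zeta\in M:u^\infty(\cdot,\zeta)\equiv0\}$ is discrete.
\end{lemma}

\begin{proof}
Let $\zeta\in\mathcal N$. For an obstacle, Rellich's lemma shows that $e^{ikx\cdot\zeta}$ itself
satisfies the boundary condition. The Dirichlet condition cannot hold. The impedance condition reads
$ik\zeta\cdot\nu+\eta=0$, which has at most one solution $\zeta$ because the normals span $\R^3$.

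For a medium, let $n-1$ be supported in a ball $B$ of radius $R$. By Rellich's lemma,
$\psi_\zeta=e^{-ikx\cdot\zeta}u^s(\cdot,\zeta)$ vanishes outside $B$. It belongs to $H^2(\R^3)$, and
\begin{equation}\label{cgo}
(\Delta+2ik\zeta\cdot\nabla)\psi_\zeta=k^2(1-n)(1+\psi_\zeta).
\end{equation}
The symbol of the operator on the left has imaginary part $-2k\I\zeta\cdot\xi$. Plancherel's theorem
and Poincar\'e's inequality thus give the following elementary form of the estimate of \cite{SU}:
\[
\|(\Delta+2ik\zeta\cdot\nabla)\psi_\zeta\|_{L^2}\ge2k\|\I\zeta\cdot\nabla\psi_\zeta\|_{L^2}
\ge\frac{k|\I\zeta|}{R}\|\psi_\zeta\|_{L^2}.
\]
Since $|\zeta|^2=1+2|\I\zeta|^2$ on $M$, it follows from \eqref{cgo} that $\|\psi_\zeta\|_{L^2}\to0$
as $\zeta\to\infty$ in $\mathcal N$.

The set $\mathcal N$ is a closed analytic subset of $\C^3$. If it is not discrete, it has an
irreducible component $Z$ of positive dimension, and $Z$ is unbounded. For $\varphi\in L^2(B)$, the
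function $\zeta\mapsto\int_B\psi_\zeta\varphi\,dx$ is holomorphic on $Z$ and tends to zero at
infinity. By the maximum principle it is zero. Hence $\psi_\zeta=0$ for $\zeta\in Z$, and \eqref{cgo}
gives $n\equiv1$, which is excluded.
\end{proof}

In particular, $u_1$ and $u_2$ are nonzero almost everywhere on $\Sp\times\Sp$. From now on we write
$q=u_2/u_1$ wherever $u_1\ne0$.

\begin{lemma}\label{l2}
Let $d_0\in\Sp$, and let $N\subset\Sp$ be a nonempty open set such that $u_1\ne0$ on
$N\times(N\cup\{d_0\})$. Put $g=q(\cdot,d_0)$, and suppose that
\begin{equation}\label{gauge}
|g(\hx)|=1,\qquad q(\hx,d)=g(\hx)/g(d),\qquad\hx,d\in N .
\end{equation}
Then $u_2(\hx,d)=e^{ikb\cdot(d-\hx)}u_1(\hx,d)$ on $\Sp\times\Sp$ for some $b\in\R^3$.
\end{lemma}

\begin{proof}
The function $g=u_2(\cdot,d_0)/u_1(\cdot,d_0)$ is meromorphic on $M$ and not zero. By analytic
continuation,
\[
u_2(\xi,\zeta)g(\zeta)=g(\xi)u_1(\xi,\zeta)\quad\text{on }M\times M.
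\]
If the zero divisor of $g$ is not empty, then $g$ is holomorphic and zero at the points $\zeta$ of a
piece of a complex curve. At these points $u_1(\cdot,\zeta)\equiv0$, contrary to Lemma \ref{l1}.
Poles of $g$ are excluded in the same way, using $u_2$. Since $M$ is simply connected, $g=e^\chi$
with $\chi$ holomorphic on $M$.

A dense open subset of $M$ is parametrized by
\[
\zeta(\sigma,\tau)=\frac{(1-\sigma\tau,\ i(1+\sigma\tau),\ \sigma+\tau)}{\sigma-\tau}
=(\sigma,-i\sigma,-1)+\frac{(1-\sigma^2,\ i(1+\sigma^2),\ 2\sigma)}{\sigma-\tau},
\qquad\sigma\ne\tau .
\]
For fixed $\sigma$, these points lie on a complex line in $M$ with affine coordinate
$t=1/(\sigma-\tau)$. For a dense set of $\sigma$, the function $u_1(\cdot,d_0)$ is not identically
zero on this line. By \eqref{type}, $u_1(\cdot,d_0)$ and $u_2(\cdot,d_0)$ are then entire functions
of $t$ of exponential type, and they have the same zeros. By Hadamard's factorization theorem, $\chi$
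is affine in $t$. Hence $X=(\sigma-\tau)\chi(\zeta(\sigma,\tau))$ satisfies $\partial_\tau^2X=0$.
Since $\zeta(\tau,\sigma)=-\zeta(\sigma,\tau)$, the same argument gives $\partial_\sigma^2X=0$.

Thus $X$ is a linear combination of $1,\sigma,\tau,\sigma\tau$. Equivalently, $\chi$ is an affine
function of $\zeta$. Its real part vanishes on $N$, so $\chi(\zeta)=i\beta-ikb\cdot\zeta$ with
$\beta\in\R$ and $b\in\R^3$. This proves the lemma.
\end{proof}

We now turn to the data. Define
\begin{align*}
F_{\hx}(d,d')&=u_1(\hx,d)\ov{u_1(\hx,d')}\,\G_1(d,d')-u_2(\hx,d)\ov{u_2(\hx,d')}\,\G_2(d,d'),\\
\delta(p',p)&=\frac{i}{h(p)}\big[u_1(p',p)\G_1(p,p')-u_2(p',p)\G_2(p,p')\big]
\end{align*}
on $\Sigma\times\Sigma$, and extend $\delta$ by zero to $\R^2\times\R^2$. Let
$\Lambda(d,d')=p-p'$ in case (a), and $\Lambda(d,d')=d-d'$ in case (b). We call a pair in
$\Sigma\times\Sigma$ \emph{extreme} if no other pair in $\Sigma\times\Sigma$ has the same image under
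$\Lambda$.

\begin{lemma}\label{l3}
Under the assumptions of Theorem \ref{thick}, the following hold.
\begin{enumerate}
\item[(i)] For every $\hx\in\Sp$ and every continuous function $\varphi$,
\begin{equation}\label{push}
\int_\Sigma\int_\Sigma F_{\hx}(d,d')\,\varphi(\Lambda(d,d'))\,ds(d)\,ds(d')=0 .
\end{equation}
In particular, $F_{\hx}$ vanishes at every extreme pair.
\item[(ii)] For almost all $(p',p)\in\R^2\times\R^2$,
\begin{equation}\label{ssb}
\delta(p',p)+\ov{\delta(p',2p'-p)}=0 .
\end{equation}
In case (a), $\delta(p',p)=0$ whenever $2p'-p\notin\Sigma$. In case (b), $\delta\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intensities are real analytic in $z$. So they agree for all $z$ with $z_3=0$ in case (a), and
for all $z\in\R^3$ in case (b). We consider these $z$ only.

For $\hx\in W\setminus\Sigma$, only the last term of \eqref{int} is present. Since $K_j$ is real
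analytic in $\hx$, we get $K_1=K_2$ for all $\hx\in\Sp$. The image under $\Lambda$ of the measure
$F_{\hx}\,ds\,ds$ therefore has zero Fourier transform, which proves \eqref{push}. At an extreme pair,
take $\varphi\ge0$ positive at its image, and let the support of $\varphi$ shrink to that point.
By compactness, the measures $(\varphi\circ\Lambda)\,ds\,ds$, normalized to have mass one, converge to
the point mass at the pair. This proves (i).

Now let $\hx=p'\in\Sigma$. By the Riemann--Lebesgue lemma, $J_j(\hx,z)\to0$ as $(z_1,z_2)\to\infty$.
Hence $\G_1(\hx,\hx)=\G_2(\hx,\hx)$ and $\Rt(J_1-J_2)=0$. Fourier inversion in $(z_1,z_2)$ gives, for
each admissible $z_3$ and almost every $p$,
\[
\delta(p',p)+e^{ikz_3[h(p)+h(2p'-p)-2h(p')]}\,\ov{\delta(p',2p'-p)}=0 .
\]
Here $h$ may be extended arbitrarily outside the unit disc. The choice $z_3=0$ gives \eqref{ssb}.
If $p\ne p'$ and both $p$ and $2p'-p$ lie in $\Sigma$, the bracket is negative, because $h$ is
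strictly concave. In case (b) we may use all rational $z_3$, so $\delta=0$ almost everywhere.
The pointwise statements follow from the continuity of $\delta$ on $\Sigma\times\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
Call $(d,d')\in\Sigma\times\Sigma$ \emph{regular} if $\G_1(d,d')u_1(d,d')u_1(d',d)\ne0$ and $\delta$
vanishes near both $(d,d')$ and $(d',d)$. The regular pairs form a symmetric, relatively open subset
of $\Sigma\times\Sigma$. We shall see in each case that it is not empty. At a regular pair,
$\G_2(d,d')\ne0$ and
\[
q(d',d)=\G_1(d,d')/\G_2(d,d')\ne0 .
\]
Both probes are Hermitian, so
\begin{equation}\label{herm}
q(d,d')=\ov{q(d',d)}
\end{equation}
at regular pairs. After the denominators are cleared, this is a real analytic identity on
$\Sp\times\Sp$. It therefore holds wherever both sides are defined.

Let $(d,d')$ be regular, and suppose that $u_1$ does not vanish at any ordered pair of points of
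$\{\hx,d,d'\}$. Then
\begin{equation}\label{fact}
\begin{gathered}
F_{\hx}(d,d')=u_1(\hx,d)\ov{u_1(\hx,d')}\,\G_1(d,d')\,\big[1-\Theta(\hx,d,d')\big],\\
\Theta(\hx,d,d')=\frac{q(\hx,d)\,q(d',\hx)}{q(d',d)} .
\end{gathered}
\end{equation}
If the pair is also extreme, Lemma \ref{l3}(i) gives
\begin{equation}\label{ext}
q(\hx,d)\,q(d',\hx)=q(d',d).
\end{equation}
Note that $\Theta$ does not change if $q(\hx,d)$ is multiplied by a factor of the form
$\gamma(\hx)/\gamma(d)$. We now derive \eqref{gauge} in each of the two cases.

\medskip
\noindent{\bf Case (a).}
On $\Sigma$, the function $p\mapsto\omega_0\cdot p$ attains its maximum at $v$ and its minimum at $w$.
Hence $2v-w$ and $2w-v$ lie outside $\Sigma$, and $(v,w)$ is regular by \eqref{nd} and
Lemma \ref{l3}(ii). By \eqref{nd} and \eqref{opt}, $u_1(v,v)$ and $u_1(w,w)$ are not zero. Choose
small open discs $N_v$ and $N_w$ about $v$ and $w$, and put $N=N_v\cup N_w$, so that $u_1\ne0$ on
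$N\times N$ and all pairs in $(N_v\cap\Sigma)\times(N_w\cap\Sigma)$ are regular. Let $g=q(\cdot,v)$.

Let $\omega$ be a unit vector in the normal cone of $\Sigma$ at the corner $v$, which is the cone
spanned by $\omega_0$ and $v$. On $\Sigma$, the function $p\mapsto\omega\cdot p$ is maximal at $v$,
and it is minimal only at $-r\omega$. So $(v,-r\omega)$ is extreme. As $\omega$ varies near
$\omega_0$ in the interior of the cone, $-r\omega$ describes an open arc $A\subset C\cap N_w$.
By \eqref{ext},
\begin{equation}\label{circle}
g(\hx)\,q(p',\hx)=g(p'),\qquad\hx\in N,
\end{equation}
for $p'\in A$. Clearing denominators and continuing analytically along the circle $C$, we obtain
\eqref{circle} for all $p'\in C\cap N$.

Since $g(w)\ne0$, the choice $(\hx,p')=(v,w)$ gives $g(v)=1$. The choice $p'=v$, together with
\eqref{herm}, then gives $|g|=1$ on $N$. Define
\[
H(\hx,p)=q(\hx,p)\,\frac{g(p)}{g(\hx)}-1,\qquad\hx,p\in N .
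\]
This function is real analytic and satisfies $H(p,\hx)=\ov{H(\hx,p)}$. By \eqref{circle} it vanishes
for $p\in C\cap N$. For $p'\in E\cap N_v$ the pair $(w,p')$ is extreme and regular, so \eqref{ext}
gives
\[
q(p',\hx)=\frac{q(p',w)}{q(\hx,w)}=\frac{g(p')}{g(\hx)} .
\]
Thus $H(\hx,p)$ also vanishes for $p\in E\cap N_v$.

Suppose that $H\not\equiv0$. The function $H$ is the quotient of
\[
\widetilde H(\hx,d)=u_2(\hx,d)u_2(d,v)u_1(\hx,v)-u_1(\hx,d)u_1(d,v)u_2(\hx,v),
\]
which is real analytic on $\Sp\times\Sp$, by an analytic function without zeros on $N\times N$.
Let $m\ge1$ be the order of vanishing of $\widetilde H$ along the connected hypersurface
$\Sp\times C$. Then
\[
H(\hx,p)=(r^2-|p|^2)^mG(\hx,p),
\]
where $G$ is analytic on $N\times N$ and is nonzero on a dense subset of $N\times(C\cap N)$. Fix
$\hx\in N$ and $p_0=-r\omega\in A$ with $G(\hx,p_0)\ne0$. On the other hand, $G(\cdot,p)$ vanishes for
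$p\in E\cap N_v$, $p\ne v$, and hence also for $p=v$. So $H(\cdot,p)=O(|p-v|^{m+1})$ as $p\to v$,
locally uniformly on $N$.

Put $p=v+\vep a$ and $p'=p_0+\vep a'$. For bounded $a,a'$ and $\vep\to0$, we find
\begin{align*}
\Theta(\hx,p,p')-1&=\frac{(1+H(\hx,p))\big(1+\ov{H(\hx,p')}\big)}{1+H(p',p)}-1\\
&=\vep^m\,\ov{G(\hx,p_0)}\,(2r\,\omega\cdot a')^m+O(\vep^{m+1}).
\end{align*}
In \eqref{push}, take $\varphi(\xi)=\big(1-|\xi-v+p_0|/\vep\big)_+$, so that
$\varphi(p-p')=(1-|a-a'|)_+$. Let $T$ be the tangent cone of $\Sigma$ at $v$. If $p,p'\in\Sigma$, then
$a\in T$ and $\omega\cdot a'\ge0$. Since $\omega$ is interior to the normal cone, we also have
$\omega\cdot a\le-c_1|a|$ with $c_1>0$. Hence $a$ and $a'$ stay bounded on the support of the
integrand. Insert \eqref{fact}, divide by $\vep^{m+4}$, and let $\vep\to0$. The factor in front of the
bracket in \eqref{fact} has a nonzero limit, so dominated convergence gives
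\[
\int_T\int_{\omega\cdot a'>0}(\omega\cdot a')^m\,(1-|a-a'|)_+\,da'\,da=0 .
\]
But this integral is positive. Therefore $H\equiv0$, which is \eqref{gauge} with $d_0=v$.

\medskip
\noindent{\bf Case (b).}
Write $d(\vartheta,\phi)$ for the direction with polar angle $\vartheta$ and azimuth $\phi$, and let
$r=\sin\alpha$ with $0<\alpha<\pi/2$. We first describe the fibres of $\Lambda$. Let
\[
d=d(\vartheta,\phi_0),\qquad d'=d(\vartheta',\phi_0),\qquad0<\vartheta'<\vartheta\le\alpha .
\]
Put $y=(d+d')/2$, $\mu=|y|$ and $e=(-\sin\phi_0,\cos\phi_0,0)$. The pairs of unit vectors with
difference $\xi=d-d'$ are obtained by rotation about $\xi$. They are $(d+y_t,d'+y_t)$, where
\[
y_t=(\cos t-1)\,y+\mu\sin t\;e,\qquad-\pi<t\le\pi .
\]
Such a pair lies in $\Sigma\times\Sigma$ if and only if
\begin{equation}\label{arc}
(1-\cos t)\,y_3\le\cos\vartheta-\cos\alpha,
\end{equation}
and here $y_3>0$. In particular, $(d,d')$ is extreme if $\vartheta=\alpha$. If $\vartheta<\alpha$ is
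close to $\alpha$, then \eqref{arc} describes an interval $|t|\le\ell$, and $\ell\to0$ as
$\vartheta\to\alpha$. The azimuths of the two rotated vectors are
\begin{equation}\label{az}
\phi_0+\frac{\mu t}{\sin\vartheta}+O(t^3)\quad\text{and}\quad
\phi_0+\frac{\mu t}{\sin\vartheta'}+O(t^3).
\end{equation}
The parameters $(\vartheta,\vartheta',\phi_0)$ are local coordinates for $\xi$, and the product
measure on $\Sp\times\Sp$ equals $|\xi|^{-1}d\xi\,dt$. So \eqref{push} implies
\begin{equation}\label{fibre}
\int_{-\ell}^{\ell}F_{\hx}(d+y_t,d'+y_t)\,dt=0
\end{equation}
for almost all such parameters, and then for all of them by continuity.

By Lemma \ref{l1} and \eqref{opt}, $u_1(d,d)\ne0$ for all but finitely many $d\in C$. Hence there is
$d_0\in C$ for which $(d_0,d_0)$ is regular. We measure the azimuth from $d_0$, and choose $\vep>0$ so
small that all pairs of points of
\[
N=\{d(\vartheta,\phi):\alpha-\vep<\vartheta\le\alpha,\ |\phi|<\vep\}
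\]
are regular. For $d\in N$, let $d^*$ be the point of $C$ with the same azimuth. By \eqref{ext} and
continuity,
\[
q(\hx,d^*)\,q(d,\hx)=q(d,d^*),\qquad\hx,d\in N .
\]
Taking $\hx=d$ gives $q(d,d)=1$. Taking $d=d^*$ and using \eqref{herm} gives $|q(\hx,d^*)|=1$.
The same identity now shows that $|q|=1$ on $N\times N$, so $q(d,\hx)=1/q(\hx,d)$. With
$\gamma(d)=q(d,d^*)$, it becomes $q(\hx,d)=q(\hx,d^*)/\gamma(d)$. Applying this in both variables,
we get
\[
q(\hx,d)=\frac{\gamma(\hx)}{\gamma(d)}\,q(\hx^*,d^*).
\]
Consequently $1-\Theta(d_0,d,d')$ depends only on the azimuths $\phi,\phi'$ of $d,d'$. We denote it
by $P(\phi,\phi')$. This function is real analytic, and $P(0,\phi')=0$.

Suppose that $P\not\equiv0$, and let $P_m$, of degree $m$, be the lowest nonzero homogeneous part of
its Taylor series at the origin. Fix $\lambda\in\R$ and $\vartheta'\in(\alpha-\vep,\alpha)$.
In \eqref{fibre}, take $\hx=d_0$ and $\phi_0=\lambda\ell$, divide by $\ell^{m+1}$, and let
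$\vartheta\to\alpha$. By \eqref{fact} and \eqref{az},
\begin{equation}\label{mom}
\int_{-1}^1P_m(\lambda+at,\lambda+a't)\,dt=0,\qquad
a=\frac{\mu}{\sin\alpha},\quad a'=\frac{\mu}{\sin\vartheta'},\quad
\mu=\cos\frac{\alpha-\vartheta'}2 .
\end{equation}
Write $P_m=(\phi-\phi')^jQ$, where $Q$ is a homogeneous polynomial with $Q(1,1)\ne0$. Since $\phi$
divides $P_m$, we have $m-j\ge1$. Divide \eqref{mom} by $(a-a')^j$ and let $\vartheta'\to\alpha$.
This gives
\[
\int_{-1}^1t^j\Big(\lambda+\frac tr\Big)^{m-j}dt=0\qquad\text{for all }\lambda\in\R .
\]
The coefficients of $\lambda^{m-j}$ and $\lambda^{m-j-1}$ show that both $t^j$ and $t^{j+1}$ have
integral zero over $[-1,1]$, which is impossible. Hence $\Theta(d_0,d,d')=1$ on $N\times N$. With
$g=q(\cdot,d_0)$ this reads $q(d',d)=g(d')/g(d)$, so \eqref{gauge} holds on the interior of $N$.

\medskip
In both cases, Lemma \ref{l2} and \eqref{shift} show that $u_2$ is the far-field pattern of the first
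specimen translated by some $b\in\R^3$. At a fixed wave number, the far-field pattern on
$\Sp\times\Sp$ determines a bounded refractive index \cite[Theorem 6.26]{Kirsch}. It also determines
an obstacle together with its boundary condition \cite[Theorem 5.6]{CK}. This proves the assertion
about the specimens.

To identify the probe, translate the first specimen and the first probe by $b$. This does not change
$I_1$, so \eqref{ssb} remains valid, and now $u_1=u_2$. By the Hermitian symmetry of $\G_1-\G_2$, and
because $u_1\ne0$ almost everywhere, \eqref{ssb} shows that for almost all $(p,a)\in\R^2\times\R^2$,
\[
(\G_1-\G_2)(p,p-a)=0\quad\Longrightarrow\quad(\G_1-\G_2)(p+a,p)=0 .
\]
For almost all $(p,a)$, this implication holds simultaneously at all the points $(p-ja,a)$,
$j=0,1,2,\dots$. Its premise is true for large $j$, since $\Sigma$ is bounded. Descending in $j$, we
get $\G_1=\G_2$ almost everywhere, and then on all of $\Sigma\times\Sigma$ by continuity.
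\end{proof}

\begin{remark}
(i) The condition on $u_1$ in \eqref{nd} holds for every specimen and every radius $r$, for almost
every position $(\omega_0,c)$ of the straight edge. Indeed, $u_1$ is real analytic on $C\times C$,
and it does not vanish identically on the diagonal, by Lemma \ref{l1} and \eqref{opt}. The condition
on $\G_1$ asks for some coherence, however weak, between the two directions $v$ and $w$.
The width $r-c$ of the removed sliver can be arbitrarily small.

(ii) The conditions in (a) and (b) involve only the first specimen and the first probe.
The competing pair is arbitrary within the classes of Section \ref{s21}.
\end{remark}

\section{Uniqueness for thin specimens}\label{sthin}

Let $I_1,I_2$ be the intensities \eqref{intthin} of two thin specimens $1+f_1$ and $1+f_2$ and of two
probes with mutual intensities $\rho_1$ and $\rho_2$.

\begin{theorem}\label{thin}
Let both probes be band-limited to the disc $|\kappa|\le\kappa_0$. Let $\kappa_1>\kappa_0$, and let
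$U\subset\R^2$ be a nonempty open set. If $I_1=I_2$ almost everywhere on
$\{|\kappa|<\kappa_1\}\times U$, then there is $b\in\R^2$ such that
\[
f_2=f_1(\cdot-b),\qquad\rho_2=\rho_1(\cdot-b,\cdot-b).
\]
\end{theorem}

We first eliminate the probes. For $s,\xi\in\R^2$ and $j=1,2$, define
\begin{align*}
L_j(s,\xi)&=e^{is\cdot\xi}\hat f_j(\xi)+\ov{\hat f_j(-\xi)},\\
A_j(s,\xi)&=\int f_j(x+s)\ov{f_j(x)}e^{-ix\cdot\xi}\,dx
=\frac1{(2\pi)^2}\int e^{is\cdot\eta}\hat f_j(\eta)\ov{\hat f_j(\eta-\xi)}\,d\eta,\\
R_j(s,\xi)&=\int\rho_j(x+s,x)e^{ix\cdot\xi}\,dx
=\frac1{(2\pi)^2}\sum_l\int e^{is\cdot\eta}\hat\psi_{j,l}(\eta)\ov{\hat\psi_{j,l}(\eta+\xi)}\,d\eta .
\end{align*}
These functions are continuous. Moreover, $L_j$ and $A_j$ are real analytic in $\xi$, and
$R_j(0,0)>0$. By the band limit, $R_j$ is real analytic in $s$.

\begin{lemma}\label{l4}
Under the assumptions of Theorem \ref{thin},
\[
L_1R_1=L_2R_2,\qquad L_2A_1=L_1A_2,\qquad|\hat f_1|=|\hat f_2| .
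\]
\end{lemma}

\begin{proof}
The integrals in \eqref{intthin} form an $\ell^2$-valued entire function of $(\kappa,y)$. So $I_j$ is
real analytic in $y$ for almost every $\kappa$, and it is real analytic in $(\kappa,y)$ on the
connected set $|\kappa|>\kappa_0$. Hence $I_1(\cdot,y)=I_2(\cdot,y)$ almost everywhere on $\R^2$, for
every $y\in\R^2$. By Plancherel's theorem,
\[
\frac1{(2\pi)^2}\int I_j(\kappa,y)e^{i\kappa\cdot s}\,d\kappa
=R_j(s,0)+\int g_{j,s}(x)\,\rho_j(x+s-y,x-y)\,dx,
\]
where $g_{j,s}(x)=f_j(x+s)+\ov{f_j(x)}+f_j(x+s)\ov{f_j(x)}$. The first term on the right does not
depend on $y$. The second is integrable in $y$, with Fourier transform $(L_j+A_j)R_j$. Therefore
\begin{equation}\label{amb}
R_1(s,0)=R_2(s,0),\qquad(L_1+A_1)R_1=(L_2+A_2)R_2 .
\end{equation}

For large $|s|$ we have $A_1=A_2=0$, and so $L_1R_1=L_2R_2$. By analyticity in $s$, this holds for all
$s$. Subtracting it from \eqref{amb} gives $A_1R_1=A_2R_2$. The two identities together give
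$(L_2A_1-L_1A_2)R_1=0$. For small $|\xi|$, the analytic function $R_1(\cdot,\xi)$ is nonzero at the
origin, and hence on a dense set. Thus $L_2A_1=L_1A_2$ for small $|\xi|$, and for all $\xi$ by
analyticity. Finally, $A_1R_1=A_2R_2$ and the first identity in \eqref{amb} give
$A_1(\cdot,0)=A_2(\cdot,0)$, that is, $|\hat f_1|=|\hat f_2|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Put
\[
B(\xi,\eta)=\hat f_2(\xi)\hat f_1(\eta)\ov{\hat f_1(\eta-\xi)}
-\hat f_1(\xi)\hat f_2(\eta)\ov{\hat f_2(\eta-\xi)} .
\]
The Fourier transform in $s$ of $L_2A_1-L_1A_2$, evaluated at $\eta+\xi$, equals
$B(\xi,\eta)+\ov{B(-\xi,\eta)}$. By Lemma \ref{l4} it is zero, so
\begin{equation}\label{sym1}
|B(\xi,\eta)|=|B(-\xi,\eta)| .
\end{equation}
On the dense open set $\Omega$ where $\hat f_1\ne0$, the quotient $q=\hat f_2/\hat f_1$ has modulus
one. If $\xi$, $\eta$ and $\eta-\xi$ lie in $\Omega$, then
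\begin{equation}\label{bis}
|B(\xi,\eta)|=|\hat f_1(\xi)\hat f_1(\eta)\hat f_1(\eta-\xi)|\;|q(\xi)q(\eta-\xi)-q(\eta)| ,
\end{equation}
and otherwise $B(\xi,\eta)=0$. Hence $|B(\xi,\eta)|=|B(\eta-\xi,\eta)|$. Together with \eqref{sym1},
this shows that $|B(\cdot,\eta)|$ is invariant under translation by $\eta$. It also tends to zero at
infinity, by the Riemann--Lebesgue lemma. So $B(\cdot,\eta)=0$ for $\eta\ne0$, and $B\equiv0$ by
continuity.

By \eqref{bis}, $q(\xi+\xi')=q(\xi)q(\xi')$ whenever the three arguments lie in $\Omega$. Logarithmic
differentiation in $\xi$ shows that $\nabla q/q$ is constant on $\Omega$. The constant has the form
$-ib$ with $b\in\R^2$, because $|q|=1$. Thus $\hat f_2=\lambda e^{-ib\cdot\xi}\hat f_1$ on an open set
for some $\lambda\ne0$, and by analyticity this holds on $\R^2$. The functional equation forces
$\lambda=1$, so $f_2=f_1(\cdot-b)$.

It follows that $L_2=e^{-ib\cdot\xi}L_1$. The function $L_1$ is real analytic and not identically
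zero, so Lemma \ref{l4} gives $R_2=e^{ib\cdot\xi}R_1$. This is equivalent to
$\rho_2=\rho_1(\cdot-b,\cdot-b)$.
\end{proof}

\begin{remark}
Theorem \ref{thin} is false without the band limit, even for two smooth modes and complete data.
Let $f_0$ and $\psi$ be nonzero smooth functions supported in the unit disc, and let $4<|a|<|a'|$.
Write the intensity of the specimen $1+f_0$ under the single mode $\psi$ as
$|\hat\psi(\kappa)|^2+I_0(\kappa,y)$. Now take the specimen $1+f_0+f_0(\cdot-a)$ and the two modes
$\psi$ and $\psi(\cdot+a')$. In any position, each mode meets at most one copy of $f_0$. The intensity
is therefore
\[
2|\hat\psi(\kappa)|^2+I_0(\kappa,y)+I_0(\kappa,y-a)+I_0(\kappa,y-a')+I_0(\kappa,y-a-a').
\]
This expression is symmetric in $a$ and $a'$. Exchanging them gives the same data for a specimen that
is not a translate of the first.
\end{remark}

\section{Conclusions}\label{con}

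We have shown that ptychographic intensities at one frequency separate a finite specimen from the
coherence properties of an unknown probe. For thin specimens this holds for every band-limited probe.
For thick specimens it holds for a through-focus scan with a circular aperture whose rim is
illuminated, and for a planar scan with a trimmed aperture under condition \eqref{nd}.

We have not settled the case of a thick specimen, an exactly circular aperture and a scan in a single
plane. There the only extreme pairs are antipodal points of the rim, and they do not suffice for our
argument. The proofs use analytic continuation and exact data, and they give no stability estimate.

\end{document}
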